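\documentclass[a4paper,reqno,oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=80pt]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Mapping cones and $K$-theory of Smale spaces]{Mapping cones and the $K$-theory of Smale spaces\\ with totally disconnected stable sets}
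\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Proietti and Yamashita that, for an irreducible Smale space with totally disconnected stable sets, a spectral sequence leads from Putnam's stable homology to the $K$-theory of the unstable algebra.
The spectral sequence comes from iterated mapping cones, and its convergence from one explicit homotopy.
Neither bivariant $K$-theory nor the Baum--Connes conjecture is used.
We also give a short proof of their comparison between Putnam's homology and groupoid homology.
\end{abstract}

\subjclass[2020]{46L80; 37D20, 22A22}
\keywords{Smale space, groupoid, C$^*$-algebra, $K$-theory, homology, mapping cone.}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

In this paper we revisit the relation, established by Proietti and Yamashita \cite{PY2}, between two invariants of a Smale space $(Y,\psi)$.

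Smale spaces are Ruelle's topological model for hyperbolic dynamics \cite{Rue}.
The first invariant is the $K$-theory of the C$^*$-algebra of the unstable equivalence relation $R^u(Y,\psi)$.
The second is Putnam's stable homology $H^s_\bullet(Y,\psi)$ \cite{Put14}, which is assembled from dimension groups of shifts of finite type.
Putnam asked how the two are related \cite[Question 8.4.1]{Put14}.
When the stable sets are totally disconnected, as for solenoids and substitution tiling spaces, the answer is the main theorem of \cite{PY2}.

\begin{theoremA}[Theorem \ref{thm:main}]\label{thm:A}
For every irreducible Smale space $(Y,\psi)$ whose stable sets are totally disconnected, there exists a convergent spectral sequence
\[
E^2_{pq}=E^3_{pq}=H^s_p(Y,\psi)\otimes K_q(\bC)\Rightarrow K_{p+q}(C^*(R^u(Y,\psi))).
\]
\end{theoremA}

The same paper identifies the second sheet with the groupoid homology of Crainic and Moerdijk \cite{CM}.

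\begin{theoremA}[Theorem \ref{thm:compare}]\label{thm:B}
With $(Y,\psi)$ as above, $H^s_p(Y,\psi)$ is the $p$-th integral homology group of each \'etale groupoid in the Morita equivalence class of $R^u(Y,\psi)$.
\end{theoremA}

Two routes to Theorem \ref{thm:A} are given in \cite{PY2}: a direct one, and one combining Theorem \ref{thm:B} with the spectral sequence of \cite{PY1}.
Both take place in groupoid equivariant $KK$-theory.
They need an adjunction between induction and restriction (see \cite{BP}) and the homological algebra of Meyer and Nest in triangulated categories \cite{MN,Mey}.
To recognize the limit, they need Tu's theorem on the Baum--Connes conjecture \cite{Tu}.
Later work extends Theorem \ref{thm:B} to general stable sets \cite{PY3}, exploits the spectral sequence in low dimensions \cite{BDGW}, and constructs a rational Chern character \cite{PYc}.
To our knowledge, all existing proofs of Theorem \ref{thm:A} pass through the Baum--Connes conjecture.

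Our proof uses none of this machinery.
A shift of finite type covering $Y$ provides subalgebras $A_S$, for finite $S\subset\N$, of an algebra $A$ Morita equivalent to the unstable algebra.
Let $B_n$ consist of the functions $F\in C_0([0,1)^n,A)$ with $F(t)\in A_{\{i\,\mid\, t_i=0\}}$.
Each $B_{n+1}$ is the mapping cone of an inclusion into $B_n$, so the six-term sequences form an exact couple.
Its first sheet is the normalization of Putnam's complex.
For convergence, we contract a fixed suspension of $B_n$ inside $B_{n+N}$ by translating the last $N$ variables,
\[
u\mapsto u+\tau h\qquad(0\le\tau\le1).
\]
Here $h=(h_0,\dots,h_{N-1})$ consists of bump functions for a fixed cover of $Y$, made almost central by a high power of $\psi^{-1}$.
This homotopy takes the place of Tu's theorem.

Several ideas are borrowed.
The relations $Q_p$ below and the compactness argument in Proposition \ref{prop:transv} are from \cite[Section 2]{PY2}; we include the proof.
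The sequence $(B_n)$ is a concrete analogue of Meyer's phantom tower \cite{Mey}, and mapping cones of subgroupoid inclusions were studied by Putnam \cite{Put98}.
Moving a fixed cover by the dynamics is how Deeley and Strung bound the dynamic asymptotic dimension of Smale groupoids \cite{DS}.
Almost invariant partitions of unity appear in \cite{GWY1}.
Approximate decompositions of this kind have been applied to $K$-theory and to the Baum--Connes conjecture in \cite{GWY2,Wil,Oyo}, by means of controlled or approximate Mayer--Vietoris sequences, which we do not need.
Our homotopy is an asymptotic one in the spirit of \cite{CH}, and $h$ plays the role of the partition of unity in Segal's spectral sequence of a cover \cite{Seg}.

\medskip
The plan is the following.
Section \ref{sec:prelim} states the standard facts that we use.
Section \ref{sec:fib} contains the two dynamical arguments.
Theorem \ref{thm:A} is proved in Section \ref{sec:ss}.
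In Section \ref{sec:compare}, which is independent of Section \ref{sec:ss}, we obtain Theorem \ref{thm:B} by reading one double complex in two ways.

\section{Preliminaries}\label{sec:prelim}

This section sets up notation and collects the results quoted from the literature.
We write $\N=\{0,1,\dots\}$.

\subsection{Ample equivalence relations}

By a \emph{relation} on $X$ we mean an equivalence relation $R$ that is a second countable, locally compact Hausdorff \'etale groupoid, with totally disconnected unit space $X$.
Topologies will be compared by the following elementary observation.
\begin{itemize}
\item[(L)] If $\kappa$ is continuous, and $\pi$ and $\pi\circ\kappa$ are local homeomorphisms, then $\kappa$ is a local homeomorphism.
\end{itemize}

We write $C^*(R)$ for the reduced C$^*$-algebra.
Bounded continuous functions on $X$ are multipliers of it, and an open subrelation gives a subalgebra.
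The functions supported in compact bisections span a dense subspace, and the norm of such a function is its supremum norm.

Let $R^{(q)}$ be the space of composable $q$-tuples, which we write as $(q+1)$-tuples of equivalent points.
Deleting an entry is a local homeomorphism $R^{(q)}\to R^{(q-1)}$, and summation over its fibers is a map $C_c(R^{(q)},\Z)\to C_c(R^{(q-1)},\Z)$.
The alternating sums of these maps define a complex with homology $H_\bullet(R)$.
There is a canonical map
\[
\mu\colon H_0(R)\to K_0(C^*(R)),\qquad [1_U]\mapsto[1_U],
\]
which is natural for open inclusions.

For a local homeomorphism $\kappa\colon X'\to X$, the pullback $\kappa^*R=\{(x,y)\mid(\kappa x,\kappa y)\in R\}$ is topologized as $X'\times_XR\times_XX'$.
We call $\kappa\colon\kappa^*R\to R$ an \emph{equivalence} if $\kappa(X')$ meets every class of $R$.
In that case $\kappa_*$ is an isomorphism on homology \cite[Corollary 4.6]{CM}; see also \cite[Sections 3 and 4]{FKPS}.
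Moreover, the two C$^*$-algebras are full corners in the algebra of the pullback to $X'\sqcup X$.
Hence they have isomorphic $K$-groups, compatibly with $\mu$ and $\kappa_*$.

An AF relation $R$ satisfies
\begin{equation}\label{eq:AF}
\mu\text{ is bijective},\qquad K_1(C^*(R))=0,\qquad H_q(R)=0\quad(q>0),
\end{equation}
see \cite[Theorems 4.10 and 4.11]{Mat}, and \cite[Sections 4 and 5]{FKPS} for noncompact $X$.
By the previous paragraph, \eqref{eq:AF} passes along equivalences in both directions.

\subsection{Mapping cones}

For an inclusion of C$^*$-algebras $P\subset B$, put
\[
\Cone(P\subset B)=\{F\in C_0([0,1),B)\mid F(0)\in P\}.
\]
The ideal $C_0((0,1))\otimes B$ has quotient $P$, which gives the exact sequence
\begin{equation}\label{eq:cone}
\cdots\to K_q(P)\xrightarrow{\ \beta\ }K_q(B)\xrightarrow{\ \alpha\ }K_{q-1}(\Cone(P\subset B))\xrightarrow{\ \gamma\ }K_{q-1}(P)\to\cdots.
\end{equation}
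Here $\beta$ is induced by the inclusion and $\gamma$ by evaluation at $0$, while $\alpha$ is the suspension isomorphism followed by the inclusion of the ideal.
We also recall that conjugation by an isometry in the multiplier algebra acts as the identity on $K$-theory \cite[Section 4.6]{HR}.

\subsection{Smale spaces}

Our conventions are those of \cite[Chapter 2]{Put14}.
Let $(W,\phi)$ be a Smale space and let $\epsilon>0$ be small.
For sufficiently close $x$ and $y$, the bracket $[x,y]$ is the point where the local stable set $W^s(x,\epsilon)$ meets the local unstable set $W^u(y,\epsilon)$.
Whenever the brackets are defined, the axioms give
\begin{equation}\label{eq:bracket}
y'\in W^u(y,\epsilon)\quad\Longrightarrow\quad[x,y]=[x,[y,y']]=[x,y'].
\end{equation}
Points $x,y$ are unstably equivalent, $x\sim_uy$, if and only if $\phi^{-k}y\in W^u(\phi^{-k}x,\epsilon)$ for all large $k$.

Suppose that the stable sets are totally disconnected.
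Let $X_W$ be the disjoint union of the global stable sets of the countably many periodic points.
It carries the usual topology, in which local stable sets are open subspaces.
The restriction of $\sim_u$ to $X_W$ is a relation $R_W$ in the above sense.
For any small $\epsilon$, it is the increasing union of the open subsets
\begin{equation}\label{eq:top}
\{(x,y)\in X_W\times X_W\mid\phi^{-k}y\in W^u(\phi^{-k}x,\epsilon)\}\qquad(k\in\N),
\end{equation}
each with the topology induced from $X_W\times X_W$.
For irreducible $W$, the groupoid $R_W$ is amenable and Morita equivalent to $R^u(W,\phi)$ \cite[Theorems 1.1 and 3.6]{PS}, so their C$^*$-algebras have the same $K$-theory.
(One periodic orbit already gives a transversal, whose inclusion in $X_W$ is an equivalence.)

If $W$ is any shift of finite type, then $X_W$ consists of the paths that are eventually periodic to the right.
It is therefore dense and meets every unstable class.
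The relation $R_W$ is left tail equivalence, which is AF, and $H_0(R_W)$ is Krieger's dimension group $D^s(W)$; see \cite[Section 3.3]{Put14} and \cite[Lemma 1.3]{Pro}.

\subsection{Putnam's homology}

From now on $(Y,\psi)$ is irreducible with totally disconnected stable sets.
By \cite[Corollary 3]{Put05} we can fix a shift of finite type $(\Sigma,\sigma)$ and an $s$-bijective factor map $f\colon\Sigma\to Y$.
An $s$-bijective map preserves brackets of nearby points, and sends each global stable set homeomorphically onto a global stable set.
The fibered products
\[
\Sigma_p=\{(a_0,\dots,a_p)\in\Sigma^{p+1}\mid f(a_0)=\dots=f(a_p)\}
\]
are shifts of finite type, and the maps $\Sigma_p\to\Sigma_{p-1}$ that delete an entry are $s$-bijective \cite[Sections 2.3--2.6]{Put14}.
The alternating sums of the induced maps make $D^s(\Sigma_\bullet)=H_0(R_{\Sigma_\bullet})$ a complex.
Its homology is $H^s_\bullet(Y,\psi)$ \cite[Section 7.2]{Put14}; this is also the description used in \cite{PY2}.

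\section{Fibered products and local projections}\label{sec:fib}

On the space $X=X_\Sigma$ we have two relations,
\[
H=R_\Sigma\quad\subset\quad G=f^*R_Y=\{(x,y)\mid f(x)\sim_uf(y)\}.
\]
The inclusion is continuous by \eqref{eq:top}, hence open by (L).
The shift $\sigma$ is an automorphism of $G$.
Since $f$ is onto and $X$ meets every unstable class of $\Sigma$, the map $f\colon G\to R_Y$ is an equivalence.

\subsection{Fibered products}

Let $\pi_i\colon G^{(p)}\to X$ be the $i$-th entry.
The relation $\pi_i^*G$ and its topology do not depend on $i$, because $(x_i,y_i)=(x_i,x_0)(x_0,y_0)(y_0,y_i)$ in $G$.
It contains the open subrelation
\[
Q_p=\bigcap_{i=0}^p\pi_i^*H
\]
of entrywise $H$-equivalence.
The groups $D_p=H_0(Q_p)$ form a simplicial abelian group: the face $\partial_j$ deletes the $j$-th entry, and the degeneracy $e_j$ repeats it.

\begin{prop}[cf.\ {\cite[Section 2]{PY2}}]\label{prop:transv}
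The inclusion $X_{\Sigma_p}\to G^{(p)}$ is an equivalence $R_{\Sigma_p}\to Q_p$.
Consequently $Q_p$ satisfies \eqref{eq:AF}, and the homology of $D_\bullet$ is $H^s_\bullet(Y,\psi)$.
\end{prop}

\begin{proof}
The inclusion is a local homeomorphism, by (L) applied to $\pi_0$.
Unstable equivalence in $\Sigma_p$ is entrywise.
So the identity map from $R_{\Sigma_p}$ to the pullback of $Q_p$ is a continuous bijection, and a homeomorphism by (L).

To see that every class is met, take $(a_0,\dots,a_p)\in G^{(p)}$.
Along some sequence of integers $k\to\infty$, each $\sigma^{-k}a_i$ converges in $\Sigma$ to a point $c_i$.
As the $f(a_i)$ are unstably equivalent, all the $f(c_i)$ equal one point $y$.
For a large $k$ in this sequence, put $b_i=\sigma^k[c_i,\sigma^{-k}a_i]$.
Then $b_i\sim_ua_i$, and $f(b_i)=\psi^k[y,\psi^{-k}f(a_i)]$ is independent of $i$ by \eqref{eq:bracket}.
Thus $(b_0,\dots,b_p)$ lies in $\Sigma_p$, where it is unstably equivalent to a point of $X_{\Sigma_p}$.

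The last assertion holds because the inclusions commute with deleting entries.
\end{proof}

\subsection{Local projections}

A small ball in $Y$ can be projected onto a stable set along the unstable direction.
After conjugation by the dynamics, these projections collapse larger and larger parts of $G$.

\begin{lemm}\label{lem:proj}
There are an integer $N\ge1$ and continuous maps $s^k_j\colon X\to X$ and $h^k_j\colon X\to[0,1]$, for $0\le j<N$ and $k\in\N$, with the following properties for every compact $\Omega\subset G$.
\begin{enumerate}
\item[(a)] The formula $x\mapsto(s^k_j(x),x)$ defines a continuous map $X\to G$, and $\max_jh^k_j(x)=1$ for all $x$.
\item[(b)] As $k\to\infty$, we have $h^k_j(x)-h^k_j(x')\to0$ uniformly for $(x,x')\in\Omega$.
\item[(c)] For all large $k$, if $(x,x')\in\Omega$ and $x\in\supp h^k_j$, then $s^k_j(x)=s^k_j(x')$.
\end{enumerate}
\end{lemm}

\begin{proof}
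Fix a small $\epsilon$, and $0<\delta<\epsilon$ such that $[y,y']$ is defined and lies in $Y^s(y,\epsilon)\cap Y^u(y',\epsilon)$ whenever $\dist(y,y')<3\delta$.
Since $f(X)$ is dense, we can cover $Y$ by open balls $B(y_j,\delta)$, $0\le j<N$, where $y_j=f(c_j)$ and $c_j\in X$.
Choose continuous functions $\rho_j\colon Y\to[0,1]$ supported in these balls, with $\max_j\rho_j=1$.
As $\Sigma$ is compact and totally disconnected, there are clopen sets $U_j\subset\Sigma$ with
\[
f^{-1}\bigl(\overline{B(y_j,2\delta)}\bigr)\subset U_j\subset f^{-1}(B(y_j,3\delta)).
\]
For $x\in X\cap U_j$, let $s_j(x)$ be the unique point in the stable set of $c_j$ such that
\[
f(s_j(x))=[y_j,f(x)].
\]
For $x\in X\setminus U_j$, let $s_j(x)=x$.
The map $s_j$ is continuous, since $f$ is a homeomorphism on stable sets.
As $f(s_j(x))\in Y^u(f(x),\epsilon)$, the map $x\mapsto(s_j(x),x)$ is continuous into $G$ by \eqref{eq:top}.
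Hence (a) holds for
\[
s^k_j=\sigma^k\circ s_j\circ\sigma^{-k},\qquad h^k_j=\rho_j\circ\psi^{-k}\circ f.
\]

Let $0<\eta\le\delta$.
By \eqref{eq:top} and compactness, for all large $k$ we have
\[
\psi^{-k}f(x')\in Y^u(\psi^{-k}f(x),\eta)\qquad\text{for all }(x,x')\in\Omega.
\]
This gives (b), by uniform continuity of $\rho_j$.
If in addition $x\in\supp h^k_j$, then $\sigma^{-k}x$ and $\sigma^{-k}x'$ both lie in $U_j$.
They have the same image under $s_j$ by \eqref{eq:bracket}, which gives (c).
\end{proof}

\section{Spectral sequence from mapping cones}\label{sec:ss}

We first place all the relations $Q_p$, up to equivalence, on a single space.
Let $Z$ be the set of eventually constant sequences $z=(z_0,z_1,\dots)$ of $G$-equivalent points.
We topologize it as the increasing union of the spaces $G^{(p)}$, each embedded in the next as a clopen subset by repeating the last entry.
As before, the entries $\pi_i\colon Z\to X$ are local homeomorphisms, and $\Gamma=\pi_i^*G$ is independent of $i$.
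For finite $S\subset\N$, consider the open subrelation and the subalgebra
\[
\Gamma_S=\{(z,w)\in\Gamma\mid(z_i,w_i)\in H\text{ for all }i\in S\},\qquad A_S=C^*(\Gamma_S)\subset A=C^*(\Gamma).
\]
Since $\pi_0\colon\Gamma\to G$ is an equivalence, we have
\begin{equation}\label{eq:KA}
K_\bullet(A)\simeq K_\bullet(C^*(R^u(Y,\psi))).
\end{equation}
For $S=\{i_0<\dots<i_p\}$, the surjection $z\mapsto(z_{i_0},\dots,z_{i_p})$ is an equivalence $\Gamma_S\to Q_p$.
So Proposition \ref{prop:transv} gives
\begin{equation}\label{eq:KAS}
K_0(A_S)\simeq H_0(\Gamma_S)\simeq D_p,\qquad K_1(A_S)=0.
\end{equation}
For $p\ge1$, naturality of $\mu$ shows that the inclusion $A_S\subset A_{S\setminus\{i_j\}}$ induces the face map $\partial_j$.

\subsection{Iterated cones}

For $t=(t_0,\dots,t_{n-1})\in[0,1)^n$, write $S(t)=\{i\mid t_i=0\}$.
Given a finite set $T\subset\{n,n+1,\dots\}$, put
\[
B_n^T=\{F\in C_0([0,1)^n,A)\mid F(t)\in A_{S(t)\cup T}\text{ for all }t\}.
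\]
Then $B_0^T=A_T$.
Singling out the last variable, we see that
\begin{equation}\label{eq:iterate}
B_{n+1}^T=\Cone\bigl(B_n^{T\cup\{n\}}\subset B_n^T\bigr)\qquad(T\subset\{n+1,n+2,\dots\}).
\end{equation}

\begin{prop}\label{prop:E1}
Suppose that $T\neq\emptyset$, and let $p=n+|T|-1$.
Then $K_1(B_n^T)=0$, and evaluation at the origin, $B_n^T\to A_{\{0,\dots,n-1\}\cup T}$, identifies $K_0(B_n^T)$ with
\[
D_p^n=\{\xi\in D_p\mid\partial_j\xi=0\text{ for all }j<n\}.
\]
\end{prop}

\begin{proof}
For $n=0$ this is \eqref{eq:KAS}.
Assume the claim for $n$.
Take a nonempty $T\subset\{n+1,n+2,\dots\}$ and put $p=n+|T|>n$.
On $K_0$, the inclusion in \eqref{eq:iterate} induces $\partial_n\colon D^n_p\to D^n_{p-1}$.
This map has kernel $D_p^{n+1}$.
It is onto, because $\partial_ne_n=\id$ and $\partial_je_n=e_{n-1}\partial_j$ for $j<n$.
The claim for $n+1$ now follows from \eqref{eq:cone}.
\end{proof}

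We abbreviate $B_n=B_n^\emptyset$ and $P_n=B_n^{\{n\}}$.
Thus $B_0=A$ and $B_{n+1}=\Cone(P_n\subset B_n)$, and \eqref{eq:cone} provides maps $\alpha\colon K_q(B_n)\to K_{q-1}(B_{n+1})$.

\subsection{The homotopy}

The next proposition is the heart of the proof.

\begin{prop}\label{prop:nil}
With $N$ as in Lemma \ref{lem:proj}, the map $\alpha^N\colon K_q(B_n)\to K_{q-N}(B_{n+N})$ is zero for all $n$ and $q$.
\end{prop}

\begin{proof}
Write the points of $[0,1)^{n+N}$ as $(t,u)$, with $u=(u_0,\dots,u_{N-1})$.
Up to the suspension isomorphism, $\alpha^N$ is induced by the inclusion
\[
\iota\colon J=C_0((0,1)^N)\otimes B_n\to B_{n+N},\qquad\iota(g\otimes F)(t,u)=g(u)F(t).
\]
We have to show that $\iota_*=0$.
For a C$^*$-algebra $C$, we write $C_\infty=\ell^\infty(\N,C)/c_0(\N,C)$.

\smallskip
\emph{Step 1: inserting the local projections.}
Define $\theta_k\colon Z\to Z$ by
\[
\theta_k(z)=\bigl(z_0,\dots,z_{n-1},\ s^k_0(z_n),\dots,s^k_{N-1}(z_n),\ z_n,z_{n+1},\dots\bigr).
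\]
This is a local homeomorphism by Lemma \ref{lem:proj}(a) and (L).
It is injective, and its image is closed, being defined by the equations $w_{n+j}=s^k_j(w_{n+N})$.
So $\{(\theta_kz,z)\mid z\in Z\}$ is an open bisection of $\Gamma_{\{0,\dots,n-1\}}$ with source $Z$ and clopen range.
Its indicator function $V_k$ is an isometric multiplier of $A_S$ for every $S\subset\{0,\dots,n-1\}$, hence of $B_n$ and of $J$.
Therefore
\[
\iota_k=\iota\circ\Ad V_k\quad\text{satisfies}\quad(\iota_k)_*=\iota_*.
\]
For $a\in C_c(\Gamma)$, the element $V_kaV_k^*$ is the function $(\theta_kz,\theta_kw)\mapsto a(z,w)$, extended by zero.

\smallskip
\emph{Step 2: translating.}
Define $h^k\colon Z\to[0,1]^N$ by $h^k(z)=(h^k_j(z_n))_j$.
Extend each $g\in C_0((0,1)^N)$ by zero to a uniformly continuous function on $\R^N$.
For $\tau\in[0,1]$, we regard $g(u+\tau h^k)\in C_b(Z)$ as a multiplier of $A$, and put
\[
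\Phi^k_\tau(g\otimes F)(t,u)=V_k\,g(u+\tau h^k)\,F(t)\,V_k^*.
\]
This is an element of $C=C_0([0,1)^{n+N},A)$ of norm at most $\|g\|\|F\|$.
It depends continuously on $\tau$, uniformly in $k$.
Clearly $\Phi^k_0=\iota_k$.
Also $\Phi^k_1=0$, since for each $z$ some coordinate of $u+h^k(z)$ is at least $1$.

If $a\in C_c(\Gamma)$ is supported in a compact bisection, then
\[
\bigl\|g(u+\tau h^k)\,a-a\,g(u+\tau h^k)\bigr\|\le\|a\|\sup_{(z,w)\in\supp a}\bigl|g(u+\tau h^k(z))-g(u+\tau h^k(w))\bigr|.
\]
By Lemma \ref{lem:proj}(b), this tends to $0$ as $k\to\infty$, uniformly in $u$.
By density, the commutators tend to $0$ for all $a\in A$, uniformly in $u$ and for $a$ in a relatively compact set such as the range of $F$.
Hence the sequence $(\Phi^k_\tau)_k$ is multiplicative and $*$-preserving modulo $c_0(\N,C)$ on the algebraic tensor product.
As $C_0((0,1)^N)$ is nuclear, we obtain a homotopy of $*$-homomorphisms
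\[
\Phi_\tau\colon J\to C_\infty,\qquad\Phi_0=[(\iota_k)_k],\qquad\Phi_1=0.
\]

\smallskip
\emph{Step 3: the boundary conditions.}
We claim that $\Phi_\tau$ takes values in the closed subalgebra $(B_{n+N})_\infty$.
Near a point $t$, any element of $B_n$ is close to a constant in $C_c(\Gamma_{S(t)})$.
By a partition of unity on $[0,1)^n$, it thus suffices to treat $F(t)=\varphi(t)a$, where $a\in C_c(\Gamma_S)$ for some $S\subset\{0,\dots,n-1\}$, and the scalar function $\varphi$ is supported in the open set $\{t\mid S(t)\subset S\}$.

Let $k$ be so large that Lemma \ref{lem:proj}(c) holds for $\Omega=\{(z_n,w_n)\mid(z,w)\in\supp a\}$.
Take $(z,w)$ in the support of $g(u+\tau h^k)a$, and suppose that $u_j=0$.
Since $g$ vanishes where its $j$-th variable is $0$, we must have $z_n\in\supp h^k_j$.
Then $s^k_j(z_n)=s^k_j(w_n)$, that is, $\theta_kz$ and $\theta_kw$ have the same entry in position $n+j$.
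It follows that
\[
V_k\,g(u+\tau h^k)\,a\,V_k^*\in C_c\bigl(\Gamma_{S\cup\{n+j\,\mid\,u_j=0\}}\bigr)\qquad\text{for all }u.
\]
So $\Phi^k_\tau(g\otimes F)\in B_{n+N}$ for all large $k$, which proves the claim.

\smallskip
\emph{Step 4: conclusion.}
Let $\xi\in K_\bullet(J)$, and consider its image in $K_\bullet(\ell^\infty(\N,B_{n+N}))$ under the homomorphism $(\iota_k)_k$.
By Steps 2 and 3, this class vanishes in $K_\bullet((B_{n+N})_\infty)$.
It therefore comes from
\[
K_\bullet(c_0(\N,B_{n+N}))=\bigoplus_kK_\bullet(B_{n+N}).
\]
Evaluating at a large $k$ gives $\iota_*\xi=(\iota_k)_*\xi=0$.
\end{proof}

\subsection{The exact couple}

We filter the group \eqref{eq:KA} by
\[
\cF_pK_m(A)=\ker\bigl(\alpha^{p+1}\colon K_m(A)\to K_{m-p-1}(B_{p+1})\bigr)\qquad(p\ge-1).
\]
The filtration is finite: $\cF_{-1}=0$, and $\cF_{N-1}=K_m(A)$ by Proposition \ref{prop:nil}.

\begin{theo}\label{thm:main}
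There is a spectral sequence $(E^r_{pq},d^r)$, with $d^r$ of bidegree $(-r,r-1)$, such that
\[
E^2_{pq}=E^3_{pq}=H^s_p(Y,\psi)\otimes K_q(\bC).
\]
It converges to $K_\bullet(C^*(R^u(Y,\psi)))$.
More precisely, $E^r_{pq}\simeq\cF_pK_{p+q}(A)/\cF_{p-1}K_{p+q}(A)$ for all $r>N$ and $p\ge0$.
\end{theo}

\begin{proof}
For $p\ge0$ put $E^1_{pq}=K_q(P_p)$ and $L_{p,m}=K_{m-p}(B_p)$.
For $p<0$ put $E^1_{pq}=0$ and $L_{p,m}=K_m(A)$, and let $\alpha\colon L_{p,m}\to L_{p+1,m}$ be the identity.
The sequences \eqref{eq:cone} then form an exact couple
\[
\cdots\to E^1_{pq}\xrightarrow{\ \beta\ }L_{p,p+q}\xrightarrow{\ \alpha\ }L_{p+1,p+q}\xrightarrow{\ \gamma\ }E^1_{p,q-1}\to\cdots.
\]
Its spectral sequence \cite[Section 5.9]{Wei} has the sheets
\[
E^{r+1}=\beta^{-1}(\im\alpha^r)/\gamma(\ker\alpha^r),
\]
and $d^{r+1}$ is induced by $\gamma\alpha^{-r}\beta$.

By Proposition \ref{prop:E1}, $E^1_{pq}$ is $D^p_p$ for even $q$ and zero for odd $q$.
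The differential $d^1=\gamma\beta$ is induced by the restriction $P_p\to P_{p-1}$ to the face $t_{p-1}=0$.
After evaluation at the origin, this becomes the inclusion $A_{\{0,\dots,p\}}\subset A_{\{0,\dots,p-1\}}$, so $d^1=\partial_p$.
Up to signs, $(D^p_p,\partial_p)_p$ is the normalized complex of the simplicial group $D_\bullet$, and has the same homology as $D_\bullet$ \cite[Theorem 8.3.8]{Wei}.
Proposition \ref{prop:transv} now gives the formula for $E^2$.
Since $d^2$ changes the parity of $q$, it vanishes, and $E^3=E^2$.

Finally, let $r\ge N$, $p\ge0$, and $m=p+q$.
By Proposition \ref{prop:nil}, $\alpha^r$ vanishes on $L_{p+1,m+1}$, so the denominator of $E^{r+1}_{pq}$ is $\im\gamma=\ker\beta$.
The image of $\alpha^r$ in $L_{p,m}$ is $\alpha^pK_m(A)$: for $p\le r$ this holds by definition, and for $p>r$ both groups are zero.
Since $\im\beta=\ker\alpha$, the map $\beta$ induces
\[
E^{r+1}_{pq}\simeq\alpha^pK_m(A)\cap\ker\alpha=\alpha^p(\cF_pK_m(A))\simeq\cF_pK_m(A)/\cF_{p-1}K_m(A).\qedhere
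\]
\end{proof}

\begin{rema}
Apart from the identification of $E^2$, we only used that $H$ is an open subrelation of $G$ on $X$ for which the $Q_p$ satisfy \eqref{eq:AF}.
This is also true of the diagonal, for which $D_p=C_c(G^{(p)},\Z)$.
So the same proof gives a spectral sequence $H_p(G)\otimes K_q(\bC)\Rightarrow K_{p+q}(C^*(G))$, as in \cite{PY1}.
\end{rema}

\section{Comparison with groupoid homology}\label{sec:compare}

It remains to prove Theorem \ref{thm:B}.
The double complex below is of the kind used in \cite[Theorem 4.4]{CM} and \cite[Section 4]{PY2}, but no sheaves are needed.

\begin{theo}\label{thm:compare}
If an \'etale groupoid $G'$ is Morita equivalent to $R^u(Y,\psi)$, then $H_\bullet(G',\Z)\simeq H^s_\bullet(Y,\psi)$.
\end{theo}

\begin{proof}
By Morita invariance of homology \cite[Corollary 4.6]{CM}, we may take $G'=G$.
Let $M_{pq}$ be the space of matrices $(x_{ij})_{0\le i\le p,\,0\le j\le q}$ over $X$ in which all entries are $G$-equivalent, and the entries of each row are $H$-equivalent.
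It is an open subset of $G^{(pq+p+q)}$.
Deleting rows and columns makes $C_c(M_{pq},\Z)$ a first quadrant double complex.
We compute its total homology in two ways.

Reading a matrix as a list of columns, we have $M_{pq}=Q_p^{(q)}$.
By Proposition \ref{prop:transv}, the homology for fixed $p$ is $D_p$, concentrated in degree $q=0$.
So the total homology is $H^s_\bullet(Y,\psi)$.

Reading it as a list of rows, we have $M_{pq}=G_q^{(p)}$, where $G_q$ is the pullback of $G$ along $\pi_0\colon H^{(q)}\to X$.
The diagonal maps $X\to H^{(q)}$ are equivalences $G\to G_q$.
Hence the matrices with constant rows span a double subcomplex whose inclusion is a quasi-isomorphism for each fixed $q$, and therefore on total complexes.
This subcomplex is $C_c(G^{(p)},\Z)$ in bidegree $(p,q)$, and its differentials in the $q$-direction are $0,\id,0,\id,\dots$.
So the total homology is $H_\bullet(G)$.
\end{proof}

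\end{document}
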